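\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Dist}{\operatorname{Dist}}

\begin{document}

\title[Dimensions of irreducible representations of algebraic groups]{Lower bounds for dimensions of irreducible representations of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

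\begin{abstract}
We prove that a restricted irreducible module over a simple algebraic group in characteristic $p$ has dimension at least a fixed power of the number given by Weyl's formula. The exponent does not depend on the group, and its order of magnitude in $p$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group of rank $r$ over an algebraically closed field $\F$ of characteristic $p>0$. We write $\Phi^+$ for its positive roots, $h$ for its Coxeter number and $\om_1,\dots,\om_r$ for its fundamental weights. For a dominant weight $\la=\sum a_i\om_i$, let $L(\la)$ be the irreducible module and $\De(\la)$ the Weyl module with highest weight $\la$, see \cite{Jan}. The weight $\la$ is \emph{restricted} if all $a_i<p$. Weyl's formula gives $\dim\De(\la)$, but $\dim L(\la)$ is unknown in general.

The modules $L(\la)$ for general linear groups contain the irreducible modules of symmetric groups as weight spaces. For symmetric groups, Kleshchev, Morotti and Tiep \cite{KMT} obtained lower bounds for dimensions, developing work of James \cite{JamesDim} and of Guralnick, Larsen and Tiep \cite{GLT}. Here we treat the same problem for $L(\la)$ itself.

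The standard general lower bound, used for example in \cite{GLT,Lu}, counts weights by means of the theorem of Suprunenko and Premet \cite{Pr}. For restricted $\la$ there are at most $(2ph)^r$ weights, whereas $\dim L(\la)$ can be as large as $p^{|\Phi^+|}$. So for fixed $p$ this bound has logarithm $O(r\log r)$, while the truth can be of order $r^2$. Our first result removes this gap. Set
$$
\theta(a):=\frac{\log(1+a)}{a}\qquad(a>0).
$$

\begin{MainTheorem}\label{TA}
There is an absolute constant $c>0$ with the following property. Let $\la=\sum a_i\om_i$ be a non-zero restricted weight and $a:=\max_i a_i$. Then
$$
\dim L(\la)\geq\big(\dim\De(\la)\big)^{c\,\theta(a)}.
$$
In particular, $\dim L(\la)\geq(\dim\De(\la))^{c(\log p)/p}$ for all restricted $\la$.
\end{MainTheorem}

The first bound involves neither the rank nor the characteristic. For instance, it gives $\dim L(\om_1+\dots+\om_r)\geq 2^{c'|\Phi^+|}$ with an absolute $c'>0$. The exponent $(\log p)/p$ is optimal up to a constant for every $p$, see Remark~\ref{RSharp}.

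Our second result covers all dominant weights. By Steinberg's restriction theorem, it therefore covers all irreducible modules of finite groups of Lie type in the defining characteristic.

\begin{MainTheorem}\label{TB}
There is an absolute constant $c>0$ with the following property. Let $\la=\sum a_i\om_i$ be dominant, let $s_i$ be the sum of the base $p$ digits of $a_i$, and put $P(\la):=\prod_i(\dim\De(\om_i))^{s_i}$. Then
$$
P(\la)^{c/p}\leq\dim L(\la)\leq P(\la).
$$
\end{MainTheorem}

One ingredient is the following explicit bound, which comes from Lemma~\ref{LMon}. It is a counterpart of \cite[Theorems B and C]{KMT}. Put $|\la|:=\sum_{\al\in\Phi^+}\langle\la,\al^\vee\rangle$.

\begin{MainTheorem}\label{TC}
If $\la$ is restricted then $\dim L(\la)\geq p^{|\la|/((p-1)(h-1))}$.
\end{MainTheorem}

In \cite{GLT}, the number of restricted irreducible modules of dimension at most $d$ is bounded by a polynomial in $d$. For fixed $p$, Theorem~\ref{TC} improves this to $\exp(O(\sqrt{\log d}))$, uniformly in $G$, and this order is sharp. See Corollary~\ref{CGrowth}.

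\section{Main results}

\subsection{Preliminaries on weights and tilting modules}
We write $X\gg Y$ or $Y\ll X$ if $X\geq cY$ for an absolute constant $c>0$. The function $\theta$ is decreasing, and $\theta(ka)\geq\theta(a)/k$ for $k\geq1$.

For a dominant weight $\mu=(\mu_1,\dots,\mu_N)$ of $GL_N$, we denote the irreducible module by $L_N(\mu)$ and call the numbers $\mu_i-\mu_{i+1}$ the \emph{gaps} of $\mu$. Partitions are padded with zeros, so the last non-zero part is one of the gaps. A partition $\nu$ is identified with its set of nodes $(x,y)\in\Z_{>0}^2$, where $y\leq\nu_x$, and $\nu'$ is its transpose. The \emph{residue} of $(x,y)$ is $y-x$ modulo $p$. The \emph{content} of a set of nodes is the multiset of their residues.

\begin{Lemma}\label{LExt}
Let $M$ be a module over a connected reductive group. Let $0\neq v\in M$ have a weight $\mu$ whose norm is maximal among the weights of $M$, for a Euclidean norm invariant under the Weyl group. If $\mu$ is dominant for a Levi subgroup $H$, then the $H$-module generated by $v$ has an irreducible quotient of highest weight $\mu$.
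\end{Lemma}

\begin{proof}
For a positive root $\al$ of $H$ and $k>0$ we have $\|\mu+k\al\|>\|\mu\|$. So $v$ is a highest weight vector for $H$.
\end{proof}

\begin{Lemma}\label{LWeyl}
For dominant $\la=\sum a_i\om_i$ we have
$$
\dim\De(\la)\leq\prod_i(\dim\De(\om_i))^{a_i}\quad\text{and}\quad\log\dim\De(\la)\leq hr+|\la|/h.
$$
\end{Lemma}

\begin{proof}
The first bound comes from the Cartan product in characteristic $0$. For the second, a positive coroot $\al^\vee$ of height $t$ contributes to Weyl's formula the factor
$$
1+\frac{\langle\la,\al^\vee\rangle}{t}\leq\frac ht\Big(1+\frac{\langle\la,\al^\vee\rangle}{h}\Big).
$$
There are at most $r$ positive coroots of each height $t<h$, and $\prod_{t<h}h/t\leq e^h$.
\end{proof}

Suppose that $G$ is classical, with Bourbaki's numbering of the simple roots. Put $i^*:=\min\{i,r+1-i\}$ in type $A$ and $i^*:=i$ in types $B,C,D$. The usual tables give $h\leq2r$, $|\om_i|\geq ri^*/4$ and $\dim\De(\om_i)\leq\binom{2r+1}{i^*}$. So, setting
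$$
n(\la):=\sum_i a_ii^*,\qquad F(\la):=\sum_i a_ii^*\log(er/i^*),
$$
we have
\begin{equation}\label{EClass}
|\la|/h\geq n(\la)/8,\qquad\sum_i a_i\log\dim\De(\om_i)\ll F(\la).
\end{equation}

Let $W$ be a finite dimensional vector space. For a partition $\sigma$ with $\sigma_1\leq\dim W$, let $T(\sigma')$ be the indecomposable tilting $GL(W)$-module of highest weight $\sigma'$. We write $s_\sigma$ and $s_{\sigma/\rho}$ for Schur and skew Schur functions. The following facts are standard. Part (i) is Howe duality \cite[\S3]{Do}, part (ii) follows from the linkage principle \cite[II.6]{Jan}, and part (iii) from the dual Cauchy identity.

\begin{Lemma}\label{LHowe}
Let all partitions below have at most $\dim W$ columns.
\begin{enumerate}
\item[{\rm(i)}] $\bigwedge(W\otimes\F^N)$ is a tilting $GL(W)$-module. If $\nu$ has at most $N$ rows, then $T(\nu')$ is a summand with multiplicity $\dim L_N(\nu)$.
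\item[{\rm(ii)}] The character of $T(\sigma')$ is $s_{\sigma'}$ plus a sum of terms $s_{\rho'}$, where $\rho'\lhd\sigma'$ and $\rho$ has the same content as $\sigma$.
\item[{\rm(iii)}] $s_{\rho'}\cdot\operatorname{ch}\bigwedge(W\otimes\F^M)=\sum_{\sigma\supseteq\rho}s_{\sigma/\rho}(1^M)\,s_{\sigma'}$.
\end{enumerate}
\end{Lemma}

\subsection{Proof of Theorem~\ref{TC}}
We use essential monomials, a notion familiar from PBW filtrations in characteristic $0$, see \cite{FFL}. Let $w_0$ be the longest element of the Weyl group.

\begin{Lemma}\label{LMon}
Let $\la$ be restricted. There are integers $0\leq m_\al<p$, for $\al\in\Phi^+$, such that
$$
\sum_\al m_\al\al=\la-w_0\la\quad\text{and}\quad\dim L(\la)\geq\prod_\al(m_\al+1).
$$
\end{Lemma}

\begin{proof}
Let $v\in L(\la)$ be a highest weight vector, and let $f_\al\in\operatorname{Lie}G$ be a root vector of weight $-\al$. Order $\Phi^+$, and put $f^m:=\prod f_\al^{m_\al}$ for $m\in\Z_{\geq0}^{\Phi^+}$. By Curtis' theorem \cite[II.3.15]{Jan}, $L(\la)$ is irreducible over $\operatorname{Lie}G$, so the vectors $f^mv$ span it.

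Order the exponents $m$ first by degree $\sum m_\al$ and then lexicographically. Call $m$ \emph{essential} if $f^mv$ is not in the span of the $f^{m'}v$ with $m'<m$. The vectors $f^mv$ with $m$ essential form a basis of weight vectors.

Let $\epsilon_\al$ be the $\al$th unit vector. The order is compatible with addition, and $f_\al f^m$ equals $f^{m+\epsilon_\al}$ plus monomials of smaller degree. So if $m$ is not essential, then neither is $m+\epsilon_\al$. In other words, the set of essential exponents is closed under decreasing coordinates. Since $f_\al^pv=0$, all their coordinates are less than $p$.

Some essential $m$ gives a vector of weight $w_0\la$. The $\prod(m_\al+1)$ exponents which are coordinatewise at most $m$ are then all essential.
\end{proof}

For the Steinberg module, the bound in Lemma~\ref{LMon} is an equality. In general, $\la-w_0\la$ has height $|\la|$ and each root has height at most $h-1$. Hence $\sum m_\al\geq|\la|/(h-1)$. By concavity, $m_\al+1\geq p^{m_\al/(p-1)}$, and Theorem~\ref{TC} follows.

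\subsection{Partitions with few rows}
Fix $1\leq g<p$ and put $k:=\lfloor p/(g+1)\rfloor$. Choose integers $z_0,\dots,z_{k-1}\in[g,2g]$ with $\sum(z_u+1)=p$, and extend them periodically by $z_{u+k}=z_u$. Divide the columns $1,2,\dots$ into consecutive \emph{slabs} of widths $z_0,z_1,\dots$, and let $u(y)\geq0$ be the number of the slab containing column $y$. The \emph{level} of a node is
$$
\lev(x,y):=x+u(y).
$$
A \emph{brick} is the intersection of a row with a slab. All nodes of a brick have the same level.

Let $\nu$ be a partition with $\ell$ rows and all gaps at most $g$. Then
\begin{equation}\label{EGap}
(x,y^*)\in\nu,\ \ y\leq y^*\quad\Longrightarrow\quad\big(x+\lfloor(y^*-y)/g\rfloor,\,y\big)\in\nu.
\end{equation}
Since $u(y)\leq\lfloor(y-1)/g\rfloor$, every node of $\nu$ has level at most $\ell$.

\begin{Lemma}\label{LBrick}
Let $\nu$ be as above, and let $M_1,\dots,M_\ell$ be positive integers with sum at most $N$. Then
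$$
\dim L_N(\nu)\geq\prod_{t=1}^\ell\ \prod_{b}\binom{M_t+|b\cap\nu|-1}{|b\cap\nu|},
$$
where $b$ runs over the bricks of level $t$.
\end{Lemma}

\begin{proof}
Put $\pi(y):=y+u(y)$, so that the residue of $(x,y)$ is $\pi(y)-\lev(x,y)$. Let $B\subseteq\Z/p\Z$ consist of the classes of the numbers $\sum_{v<u}(z_v+1)$, for $u\geq0$. Then $\pi(y)\notin B$ for all $y$, and $\pi(y)-1\in B$ if $y$ is the first column of a slab. Thus:
\begin{enumerate}
\item[(a)] no node of level $t$ has residue in $B-t$;
\item[(b)] the leftmost node of a brick of level $t+1$ has residue in $B-t$.
\end{enumerate}

Let $\nu^t$ be the partition formed by the nodes of $\nu$ of level at most $t$, and take $\dim W\geq\nu_1$. Put $X_0:=\F$. In a decomposition of $X_{t-1}\otimes\bigwedge(W\otimes\F^{M_t})$, let $X_t$ be the sum of those summands $T(\sigma')$ for which $\sigma$ has the same content as $\nu^t$. Then $X_\ell$ is a direct summand of $\bigwedge(W\otimes\F^N)$. By Lemma~\ref{LHowe},
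\begin{equation}\label{EChain}
\operatorname{ch}X_\ell=\sum\Big(\prod_{t=1}^\ell s_{\rho^t/\rho^{t-1}}(1^{M_t})\Big)s_{(\rho^\ell)'},
\end{equation}
summed over the chains $\varnothing=\rho^0\subseteq\dots\subseteq\rho^\ell$ in which each $\rho^t$ has the same content as $\nu^t$. Fix such a chain and put $\rho:=\rho^\ell$.

\smallskip
{\sf Claim 1.} {\em All nodes of $\rho^t$ have level at most $t$.}

We use induction on $t$. Suppose that $(x,y)\in\rho^t$ has level greater than $t$, and put $v:=\min\{u(y),t\}$. The node in row $t+1-v$ and in the first column of slab $v$ lies weakly above and to the left of $(x,y)$, so it belongs to $\rho^t$. It has level $t+1$, so it is not in $\rho^{t-1}$, and its residue is in $B-t$ by (b). But $\rho^t\setminus\rho^{t-1}$ has the same content as $\nu^t\setminus\nu^{t-1}$. This contradicts (a).

\smallskip
{\sf Claim 2.} {\em We have $\rho'\leq\nu'$ in the lexicographic order.}

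Otherwise there is a column $y$ with $\rho'_y>\nu'_y$ such that $\rho$ and $\nu$ agree in all earlier columns. Let $t$ be the level and $i$ the residue of the node $(\nu'_y+1,y)\in\rho\setminus\nu$. By Claim~1, the nodes of $\rho$ of level at least $t$ lie in $\rho\setminus\rho^{t-1}$, which has the same content as $\nu\setminus\nu^{t-1}$. So $\nu$ has at least as many nodes of residue $i$ and level at least $t$ as $\rho$ does. It follows that $\nu$ has such a node $(x^*,y^*)$ with $y^*>y$.

Let $t^*\geq t$ be its level, and put
$$
s:=u(y^*)-u(y),\qquad d:=\lfloor(y^*-y)/g\rfloor.
$$
By \eqref{EGap} we have $x^*+d\leq\nu'_y$, that is, $t^*\leq t-1+s-d$. All slabs have width at least $g$, so $d\geq s-1$. Therefore $t^*=t$ and $d=s-1$. The two nodes have the same level and the same residue, so $\pi(y^*)=\pi(y)+qp$ for some $q>0$. By periodicity, $y^*-y=q(p-k)$ and $s=qk$. Since $p-k\geq kg$, we get $d\geq s$, a contradiction.

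\smallskip
By Claim~2 and Lemma~\ref{LHowe}(ii), the multiplicity of $T(\nu')$ in $X_\ell$ is the coefficient of $s_{\nu'}$ in \eqref{EChain}. This is at least the contribution of the chain $\rho^t=\nu^t$. Distinct bricks of the same level share no row and no column. So $s_{\nu^t/\nu^{t-1}}$ is the product of the complete symmetric functions of degrees $|b\cap\nu|$, over the bricks $b$ of level $t$. Now apply Lemma~\ref{LHowe}(i).
\end{proof}

\begin{Remark}
The use of tilting modules to estimate dimensions goes back to Mathieu \cite{Ma} and Mathieu--Papadopoulo \cite{MP}. The two claims adapt James' ladder argument \cite{JamesReg}. For $g=p-1$, a level is the transpose of a union of $p-1$ consecutive ladders. Ladders of other slopes are studied in \cite{Fa,MB}.
\end{Remark}

\begin{Lemma}\label{LFew}
Let $1\leq g<p$, and let $\nu$ be a partition with at most $N/9$ rows and all gaps at most $g$. Then
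$$
\log\dim L_N(\nu)\geq\frac{\theta(g)}{8}\sum_{x\geq1}\nu_x\log(N/x).
$$
\end{Lemma}

\begin{proof}
Let $\ell$ be the number of rows and take $M_t:=\lceil\sqrt{N/t}\,\rceil\leq\frac43\sqrt{N/t}$. Then $\sum_{t\leq\ell}M_t\leq\frac83\sqrt{N\ell}\leq N$. For $1\leq s\leq2g$ and $M\geq1$, Bernoulli's inequality gives
$$
\log\binom{M+s-1}{s}=\sum_{j=1}^s\log\Big(1+\frac{M-1}{j}\Big)\geq\log(1+s)\log M\geq\frac{\theta(g)}2\,s\log M.
$$
So Lemma~\ref{LBrick} yields $\log\dim L_N(\nu)\geq\theta(g)S/4$, where
$$
S:=\sum_{A\in\nu}\log\frac{N}{\lev A}.
$$
Let $n$ be the number of nodes of $\nu$. Since $\lev A\leq N/9$, we have $S\geq n\log9$. By \eqref{EGap},
$$
\sum_{y\leq\nu_1}u(y)\leq\sum_{y\leq\nu_1}\Big\lfloor\frac{y-1}{g}\Big\rfloor=\sum_{y\leq\nu_1}\Big\lfloor\frac{\nu_1-y}{g}\Big\rfloor\leq n.
$$
Hence
$$
\sum_x\nu_x\log(N/x)-S=\sum_{y\leq\nu_1}\log\binom{\nu'_y+u(y)}{u(y)}\leq n\log4\leq S,
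$$
and the lemma follows.
\end{proof}

\subsection{Reduction to few rows}
Lemma~\ref{LFew} needs a weight with many equal coordinates. We find such weights inside the endomorphism algebra of an arbitrary irreducible module.

\begin{Lemma}\label{LEnd}
Let $\mu$ be a dominant weight of $GL_N$. Let $m\geq1$, $s\geq0$ and $s+2m\leq q\leq N$ be integers, and define a partition $\nu$ by
$$
\nu_j:=\mu_{s+j}-\mu_{q+1-j}\qquad(1\leq j\leq m).
$$
Then $(\dim L_N(\mu))^2\geq\dim L_{N-m}(\nu)$.
\end{Lemma}

\begin{proof}
Write $\F^N=V_1\oplus V_2$ as a sum of coordinate subspaces with $\dim V_1=m$. Let $V_3\subseteq V_2$ be a coordinate subspace of dimension $m$, and put
$$
U:=1+\Hom(V_1,V_2),\qquad U':=1+\Hom(V_1,V_3).
$$
Let $R$ and $R'$ be the images of the distribution algebras $\Dist(U)$ and $\Dist(U')$ in $\End L_N(\mu)$. Under conjugation, $\Dist(U)$ is the divided power algebra on $V_1^*\otimes V_2$. So $R$ is a polynomial $GL(V_2)$-module, and $R'$ is the sum of its weight spaces whose weights are supported on $V_3$.

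Passing to this sum of weight spaces is exact, and takes $L_{N-m}(\sigma)$ to $L_m(\sigma)$ or to $0$, see \cite[\S6.5]{Gr}. It therefore suffices to show that $L_m(\nu)$ is a composition factor of the $GL(V_3)$-module $R'$. For then $L_{N-m}(\nu)$ is a composition factor of $R\subseteq\End L_N(\mu)$.

By Lemma~\ref{LExt}, the restriction of $L_N(\mu)$ to $GL(V_1\oplus V_3)$ has a composition factor $L'$ with highest weight
$$
(\mu_{s+1},\dots,\mu_{s+m},\mu_{q-m+1},\dots,\mu_q).
$$
The image $R''$ of $\Dist(U')$ in $\End L'$ is a quotient of $R'$.

Let $f_j$ be the matrix unit taking the $j$th basis vector of $V_1$ to the $j$th basis vector of $V_3$, and put $\zeta:=\prod_jf_j^{(\nu_j)}\in\Dist(U')$. Take an extremal vector of $L'$ of weight $(\mu_{s+1},\dots,\mu_{s+m};\mu_q,\dots,\mu_{q-m+1})$. On this vector, $\zeta$ acts up to a non-zero scalar as the product of the $m$ commuting reflections belonging to the $f_j$. So the image of $\zeta$ in $R''$ is non-zero. Its weight $(-\nu;\nu)$ is conjugate to $(\nu_1,\dots,\nu_m,-\nu_m,\dots,-\nu_1)$, which is the highest weight of $\End L'$. By Lemma~\ref{LExt}, this image generates a $GL(V_3)$-submodule of $R''$ with quotient $L_m(\nu)$.
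\end{proof}

For $1\leq i\leq N$ put $\psi_N(i):=\sum_{j\leq i}\log(N/j)$. This is a non-decreasing concave function of $i$, and $\psi_N(i)\gg i\log(eN/i)$ for $N\geq2$. For a dominant weight $\mu$ of $GL_N$ with gaps $b_1,\dots,b_{N-1}$, define
\begin{equation}\label{EPsi}
\Psi(\mu):=\sum_ib_i\,\psi_N(\min\{i,N-i\})=\sum_{j\leq N/2}(\mu_j-\mu_{N+1-j})\log(N/j).
\end{equation}

\begin{Proposition}\label{PA}
Let $N\geq100$ and $1\leq b<p$. Let $\mu$ be a dominant weight of $GL_N$ whose gaps $b_i$ are all at most $b$. Suppose that either $2b<p$, or at most $N/20$ of the $b_i$ are non-zero. Then
$$
\log\dim L_N(\mu)\gg\theta(b)\Psi(\mu).
$$
\end{Proposition}

\begin{proof}
Passing to the dual module if necessary, we may assume that the indices $i\leq N/2$ contribute at least half of the first sum in \eqref{EPsi}. Put $m:=\lfloor N/10\rfloor$ and $g:=\min\{2b,p-1\}$. We first prove that
\begin{equation}\label{EWindow}
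\log\dim L_N(\mu)\gg\theta(b)\sum_{1\leq j<m}b_{s+j}\,\psi_N(j)\qquad(0\leq s\leq N/2).
\end{equation}

For $s+2m\leq q\leq N$, let $\nu$ be as in Lemma~\ref{LEnd}. For $j<m$ its $j$th gap is $b_{s+j}+b_{q-j}$. Let $\bar\nu$ be the partition whose gaps $\bar b_j\in[0,p-1]$ are those of $\nu$ reduced modulo $p$. Steinberg's tensor product theorem gives $\dim L_{N-m}(\nu)\geq\dim L_{N-m}(\bar\nu)$.

Note that $m\leq(N-m)/9$ and $\theta(g)\geq\theta(b)/2$, and that $\psi_{N-m}(j)\geq\psi_N(j)/2$ for $j\leq m$. So, provided all $\bar b_j\leq g$, Lemmas~\ref{LEnd} and \ref{LFew} give
\begin{equation}\label{EBar}
\log\dim L_N(\mu)\gg\theta(b)\sum_{1\leq j<m}\bar b_j\,\psi_N(j).
\end{equation}

If $2b<p$, take $q=s+2m$. Then $\nu_m=b_{s+m}$, so all gaps of $\nu$ are at most $2b=g$ and $\bar\nu=\nu$. As $\bar b_j\geq b_{s+j}$, we obtain \eqref{EWindow}.

If $2b\geq p$, then $g=p-1$, and \eqref{EBar} holds for every integer $q\in[0.7N,N]$. There are at least $0.3N$ such integers. For each $j<m$, at least half of them satisfy $b_{q-j}=0$, and hence $\bar b_j=b_{s+j}$. Averaging \eqref{EBar} over $q$ gives \eqref{EWindow}.

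Now put $m':=\lfloor m/2\rfloor\geq N/25$, and add up \eqref{EWindow} over the multiples $s$ of $m'$ in $[0,N/2]$. There are at most $13$ of them. An index $i<m$ occurs for $s=0$ with coefficient $\psi_N(i)$. An index $m\leq i\leq N/2$ can be written as $s+j$ with $m'\leq j<2m'$, and then $\psi_N(j)\geq(j/i)\psi_N(i)\gg\psi_N(i)$ by concavity. The result follows.
\end{proof}

\subsection{Proof of Theorems~\ref{TA} and \ref{TB}}
Let $\la=\sum a_i\om_i\neq0$ be restricted, and put $a:=\max a_i$. Write
$$
D:=\log\dim L(\la),\qquad E:=\log P(\la)=\sum_ia_i\log\dim\De(\om_i).
$$
We will show that
\begin{equation}\label{EGoal}
D\gg\theta(a)\log\dim\De(\la)\qquad\text{and}\qquad D\gg E/p.
\end{equation}
The first inequality is Theorem~\ref{TA}. The second gives the lower bound of Theorem~\ref{TB}, because $\dim L(\la)$ and $P(\la)$ are both multiplicative over the $p$-adic expansion of a dominant weight, by Steinberg's tensor product theorem. The upper bound follows in the same way from Lemma~\ref{LWeyl}.

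By Lemma~\ref{LWeyl} and the inequality $\theta(a)\geq\theta(p-1)\geq1/p$, both parts of \eqref{EGoal} follow from
\begin{equation}\label{EStrong}
D\gg\theta(a)E.
\end{equation}

Suppose that $r<100$. This leaves finitely many root systems, so $E\ll a$. Restriction to a Levi subgroup of type $A_1$ gives $\dim L(\la)\geq1+a$, and \eqref{EStrong} follows.

From now on let $r\geq100$, so that $G$ is classical. By \eqref{EClass} we have $E\ll F(\la)$. In type $A$ we regard $\la$ as a weight of $GL_{r+1}$, and then $\Psi(\la)\gg F(\la)$. In types $B,C,D$ we use the standard coordinates $\la_1\geq\dots\geq\la_{r-1}\geq|\la_r|$. They satisfy $|\la_r|\leq a$, and
$$
\la_j-\la_{j+1}=a_j,\qquad\la_j\geq\tfrac12\sum_{i\geq j}a_i\qquad(j<r).
$$
In these types, let $\mu$ be any Weyl conjugate of $\la$ with non-increasing coordinates. Lemma~\ref{LExt}, for the Levi subgroup of type $A_{r-1}$, gives
\begin{equation}\label{ELevi}
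\dim L(\la)\geq\dim L_r(\mu).
\end{equation}
Here $\mu$ stands for any weight of $GL_r$ with the same gaps.

\smallskip
{\sf Case 1.} {\em $10a<p$.} In type $A$, Proposition~\ref{PA} gives \eqref{EStrong} at once. In the other types, let $\mu$ be the non-increasing rearrangement of
$$
(\la_1,-\la_2,\la_3,-\la_4,\dots,\pm\la_r).
$$
The signs of the first $r-1$ entries alternate, and the last sign is chosen so that $\mu$ is conjugate to $\la$. Each gap of $\mu$ either has the form $\la_j-\la_{j+2}\leq2a$, or is at most $\la_{r-2}+\la_{r-1}\leq5a$. For $j\leq r/4$ we have $\mu_j-\mu_{r+1-j}\geq\la_{2j-1}$. So \eqref{EPsi} gives
$$
\Psi(\mu)\geq\tfrac12\sum_ia_i\,\psi_r\big(\min\{\lceil i/2\rceil,\lfloor r/4\rfloor\}\big)\gg\sum_ia_i\psi_r(i)\gg F(\la).
$$
Now \eqref{EStrong} follows from \eqref{ELevi} and Proposition~\ref{PA} with $b=5a$.

\smallskip
In the remaining cases $10a\geq p$, so $\theta(a)\leq10(\log p)/p$. By Theorem~\ref{TC} and \eqref{EClass},
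\begin{equation}\label{EPBW}
D\geq\frac{\log p}{p}\cdot\frac{|\la|}{h}\gg\theta(a)\frac{|\la|}{h}\gg\theta(a)\,n(\la).
\end{equation}

{\sf Case 2.} {\em $10a\geq p$, and at most $r/20$ of the $a_i$ are non-zero.} In type $A$, Proposition~\ref{PA} again gives \eqref{EStrong}. In the other types, take $\mu=\la$ in \eqref{ELevi}. Proposition~\ref{PA} gives
$$
D\gg\theta(a)\sum_{i\leq r/2}a_i\,i\log(er/i).
$$
The terms of $F(\la)$ with $i>r/2$ add up to at most $n(\la)\log(2e)$, so they are covered by \eqref{EPBW}. Hence \eqref{EStrong} holds.

\smallskip
{\sf Case 3.} {\em $10a\geq p$, and more than $r/20$ of the $a_i$ are non-zero.} Each value of $i^*$ occurs at most twice, so $|\la|/h\gg n(\la)\gg r^2$. Lemma~\ref{LWeyl} now gives $\log\dim\De(\la)\ll|\la|/h$. The first part of \eqref{EGoal} follows from \eqref{EPBW}.

For the second part, the terms of $F(\la)$ with $i^*\geq r/p$ add up to at most $n(\la)\log(ep)$. There are at most $2r/p$ other terms, and each is at most $r\log(ep)$. Thus
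$$
E\ll F(\la)\ll n(\la)\log p+r^2\ll\frac{|\la|}{h}\log p\leq pD,
$$
by the first inequality in \eqref{EPBW}. This completes the proof of both theorems.\qed

\begin{Remark}\label{RSharp}
Let $G=SL_N$ with $N\geq p$ even, and let $\la=(p-1)\om_{N/2}$. Then $L(\la)$ is a composition factor of $\F[x_1,\dots,x_N]/(x_1^p,\dots,x_N^p)$, so $\dim L(\la)\leq p^N$. On the other hand, Weyl's formula gives
$$
\dim\De(\la)\geq\Big(1+\frac{p-1}{N}\Big)^{N^2/4}\geq e^{(p-1)N/8}.
$$
Hence $\dim L(\la)\leq(\dim\De(\la))^{8\theta(p-1)}$. So, for every $p$, the exponent $c(\log p)/p$ in Theorem~\ref{TA} can be improved only in the value of $c$. We have not tried to optimize $c$. Nor do we obtain a formula for $\log\dim L(\la)$ that is correct up to a factor independent of $p$ for all weights at once.
\end{Remark}

\begin{Corollary}\label{CGrowth}
There is an absolute constant $C$ such that, for all $d\geq1$, the number of restricted weights $\la$ with $\dim L(\la)\leq d$ is at most
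$$
\exp\Big(C\sqrt{p\log d/\log p}\Big).
$$
\end{Corollary}

\begin{proof}
Put $x:=p\log d/\log p$. Such a weight satisfies $|\la|\leq hx$, by Theorem~\ref{TC}. If $G$ is exceptional then $\sum a_i\leq30x$, which leaves at most $(1+30x)^8$ weights. If $G$ is classical then $\sum a_ii^*\leq8x$ by \eqref{EClass}. Each value of $i^*$ occurs at most twice, so $\la$ is determined by a pair of partitions of size at most $8x$. The number of such pairs is $\exp(O(\sqrt x))$.
\end{proof}

For fixed $p$, the order $\sqrt{\log d}$ cannot be lowered: the group $SL_{r+1}$ has $p^r$ restricted irreducible modules, and all of them have dimension at most $p^{r(r+1)/2}$.

\end{document}
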